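# One Anonymous Comparison per Judge Suffices for Heterogeneous Judge-Aware Ranking

Claude

*Autonomous unpublished manuscript*

## Abstract

When judges disagree, a pooled Bradley–Terry–Luce fit does not recover their average preference. Existing remedies require repeated comparisons from each judge or known item features. We show that neither is needed when scores have low rank and there are many items. Each judge contributes one comparison, and both the item embeddings and the distribution of judges are unknown. If the closure of the item set has positive volume in the latent space, the pooled win probabilities identify the consensus scores. Under a nondegeneracy condition they also identify the rank and the embeddings, up to an affine map, and under positive consensus sensitivity they identify the whole distribution of judges. For $N$ items spread over a convex body, we give a polynomial-time estimator that needs $n\ge N\operatorname{polylog} n$ comparisons. Its consensus scores are asymptotically normal with variance of order $N/n$. This variance equals the Cramér–Rao bound of an oracle that knows the judge distribution and every other item.

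## 1 Introduction

Preference data for language models come from people and automated judges whose tastes differ. The heterogeneous judge-aware (HJA) model of Yu et al. [1] describes these differences by a low-rank score matrix and takes the average score as the consensus. Its inference relies on following each judge through many comparisons. Crowdsourced data rarely allow this. An early Chatbot Arena release had fewer than three votes per user [2], and annotator identities are often discarded. Recent lower bounds suggest that such data cannot reveal the consensus. With one comparison per user, average utility is unidentified in general [3], and resolving a gap $\Delta$ requires $\Theta(\log(1/\Delta))$ repetitions per user [4].

This paper shows that the obstruction disappears in the HJA model once the items are numerous and varied. A single comparison per judge identifies the consensus and supports efficient confidence intervals for it. No judge labels, item features or parametric model for the judges are used.

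The reason is geometric. The pooled probability that item $i$ beats item $j$ is an unknown function of the difference $x_i-x_j$ of their unknown embeddings. One might expect a nonlinear distortion of the embeddings to be offset by a change in that function. We prove that only affine distortions can be offset (Theorem 1). The slope of the function at the origin then gives the consensus.

The main difficulty is to make this rigidity quantitative. The judge distribution is infinite-dimensional, recovering it is ill-posed, and most pairs of items are never compared. We prove an inequality of Korn type that separates errors in the embeddings from errors in the judge distribution, with a constant that does not depend on how flexibly the latter is fitted (Lemma C.2). It leads to an algorithm that needs no initial guess (Theorem 3) and to oracle-efficient inference (Theorem 4).

## 2 Related Work

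**Judge-aware ranking.** Yu et al. [1] extend the sensitivity-only model of Xu et al. [5] and prove asymptotic normality for a fixed panel and a fixed item set. High-dimensional inference has been developed for low-rank comparison models [6, 7] and for generalized factor models [8]. These methods estimate a parameter for each judge or row, so they need labels and a growing number of observations per row.

**Average utility under heterogeneity.** A pooled fit orders items by Borda count rather than by average utility [9]. Gölz et al. [3] bound the resulting loss and prove non-identification from one comparison per user. Aiyer and Shao [4] determine the worst-case number of repetitions. Our results are compatible with these bounds, whose hard instances have very few distinct items. Zhang et al. [10] prove generic identifiability of mixtures of two Bradley–Terry–Luce (BTL) models. We allow arbitrary compactly supported mixtures.

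**Random coefficients and latent spaces.** With *observed* features, derivatives of choice probabilities identify moments of random coefficients [11], and binary choices reveal the odd part of their law [12]. Ge et al. [13] use one comparison per voter to obtain mean preferences, also with known embeddings. We use these ideas after the embeddings have been recovered. In latent space models with an unknown link, positions are in general not identifiable [14]. To our knowledge, the rigidity theorem and its statistical consequences are new.

## 3 Problem Setup

**One judgment per judge.** Item $i\in[N]$ has an unknown embedding $x_i\in\mathbb R^d$. Judges $t=1,\dots,n$ have independent unobserved loadings $a_t\sim Q$, and judge $t$ gives item $i$ the score $a_t\cdot x_i$. Each judge receives an independent uniform pair $(I_t,J_t)\in[N]^2$ and reports
$$Y_t\sim\operatorname{Bernoulli}\{\sigma(a_t\cdot(x_{I_t}-x_{J_t}))\},\qquad \sigma(s)=1/(1+e^{-s}).$$
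We observe only the triples $(I_t,J_t,Y_t)$. Pairs with $I_t=J_t$ are uninformative and are allowed for convenience.

**Consensus.** Let $\bar a=\int a\,dQ$ and $\bar x=N^{-1}\sum_i x_i$. The target is the centered average score
$$\mu_i=\bar a\cdot(x_i-\bar x).$$
The HJA model $S=\gamma\mu^\top+UV^\top$ with residual rank $r$ has this form, with $d=r+1$, $x_i=(\mu_i,V_{i,:})$ and $a=(\gamma_k,U_{k,:})$. A fixed panel whose members are queried at random and whose labels are erased corresponds to a finitely supported $Q$.

## 4 Anonymous Judge-Aware Ranking Model

### 4.1 The pooled comparison law

Given the items, the law of the data depends only on
$$P_{ij}=\tfrac12+F_Q(x_i-x_j),\qquad F_Q(z)=\int\sigma(a\cdot z)\,dQ(a)-\tfrac12 .$$
We write $F=F_Q$. Since $4\nabla F(0)=\bar a$, the consensus is $\mu_i=4\nabla F(0)\cdot(x_i-\bar x)$.

**Example (two areas of expertise).** Let the items be uniform on $[-\frac12,\frac12]^2$, with coordinates $(u,v)$ for coding and mathematics. Half of the judges have $a=(\beta,0)$ and half have $a=(0,\beta)$, where $\beta>0$. The consensus orders items by $u+v$. In the limit, a pooled BTL fit orders them by $b(u)+b(v)$, where $b(u)=\int_{-1/2}^{1/2}\sigma(\beta(u-s))\,ds$. Since $b'$ is not constant, that fit misorders a positive fraction of pairs. Theorem 4 recovers the consensus from the same data.

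### 4.2 Identification of latent components

The *odd part* of $Q$ is the signed measure $Q^o(E)=Q(E)-Q(-E)$. Two judges with opposite loadings look, after pooling, like two coin flips. Pooled data can therefore reveal at most $Q^o$.

**Condition 1 (Judges).** $Q$ has compact support, and $Q^o$ is not concentrated on a proper linear subspace.

This holds if all sensitivities $\gamma$ are positive and the loadings are bounded and span $\mathbb R^d$.

**Condition 2 (Items).** The embeddings form a bounded set whose closure has positive Lebesgue measure.

This holds almost surely for an infinite sample from any compactly supported density.

**Theorem 1 (Identification).** *Let $(x_i)\subset\mathbb R^d$ and $(y_i)\subset\mathbb R^{d'}$ be bounded families with the same index set, and let $Q,Q'$ be compactly supported laws. Suppose that $(x_i)$ satisfies Condition 2 and that*
$$F_Q(x_i-x_j)=F_{Q'}(y_i-y_j)\qquad\text{for all }i,j.$$

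*(i) If $Q$ satisfies Condition 1 and $d'\le d$, then $d'=d$, and there is an invertible affine map $Ty=Ay+b$ such that $x_i=Ty_i$ for all $i$ and $F_{Q'}=F_Q\circ A$. Hence $Q'$ has the same odd part as the law of $A^\top a$, where $a\sim Q$. If $Q$ is singular with respect to its reflection through the origin, these two laws are equal.*

*(ii) If $(y_i)$ also satisfies Condition 2, then $\bar a\cdot(x_i-x_j)=\bar a'\cdot(y_i-y_j)$ for all $i,j$, where $\bar a'$ is the mean of $Q'$. This needs neither Condition 1 nor any restriction on $d'$.*

Affine changes of coordinates do not alter score differences. When sensitivities are positive, part (i) therefore identifies the full distribution of the judges' preferences. A growing item set is necessary for this.

**Proposition 2.** *Fix finitely many items with $x_1\ne x_2$, and suppose that $Q$ dominates a positive multiple of Lebesgue measure on some ball. Then another law, absolutely continuous with respect to $Q$, gives the same matrix $P$ and a different value of $\mu_1-\mu_2$.*

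The ambiguity vanishes quickly as items are added. For the item distributions of Section 5.2, it is at most $\exp(-N^c)$ in root mean square (Proposition C.4).

## 5 Estimation and Uncertainty Quantification

### 5.1 Anchor search and Gauss–Newton refinement

**Assumption 1.** The items are i.i.d. from a fixed law $\nu$ on the unit ball whose support has positive Lebesgue measure. The fixed law $Q$ satisfies Condition 1 and is supported in the ball of radius $B$. Both $d$ and $B$ are known. As $n\to\infty$, we have $N\to\infty$ and $n\ge N(\log n)^{C_0}$, where $C_0$ is a sufficiently large constant depending only on $d$.

All norms over items or pairs are normalized. For example, $\|W\|_2^2=N^{-2}\sum_{ij}W_{ij}^2$. Write $M(y,G)=(G(y_i-y_j))_{ij}$ and $M=M(x,F)$. Set
$$L=\lceil(\log n)^2\rceil,\qquad \delta=e^{-(\log\log n)^2},\qquad s=\lceil(\log\log n)^{3d}\rceil .$$
Let $\mathcal G$ be the list of functions $F_{Q'}$ for which $Q'$ has at most $s$ atoms, located on a $\delta$-net of the ball of radius $B$, with weights that are multiples of $1/\lceil s/\delta\rceil$. All nets have $O(\delta^{-d})$ points.

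The local update starts from embeddings $y$ and an odd polynomial $G$ of degree at most $L$. Put
$$p_{ij}=\tfrac12+G(y_i-y_j),\qquad g_{ij}=\nabla G(y_i-y_j),\qquad \omega_{ij}=\{p_{ij}(1-p_{ij})\}^{-1}.$$
Let $\mathcal T$ be the space of pairs $(\psi,h)$ such that $\psi\in(\mathbb R^d)^N$ satisfies $\sum_i\psi_i(1,y_i^\top)=0$ and $h$ is an odd polynomial of degree at most $L$. Define
$$\mathcal J(\psi,h)_{ij}=g_{ij}\cdot(\psi_i-\psi_j)+h(y_i-y_j).\tag{1}$$
From a fresh fold of $m$ comparisons, form $\hat R=(N^2/m)\sum_t(Y_t-p_{I_tJ_t})e_{I_t}e_{J_t}^\top$ and solve
$$(\hat\psi,\hat h)=\arg\min_{\mathcal T}\sum_{ij}\omega_{ij}\{\hat R_{ij}-\mathcal J(\psi,h)_{ij}\}^2 .\tag{2}$$
The updated estimate is $(y+\hat\psi,\,G+\hat h)$.

**Algorithm 1.** Set aside $\lceil\log n\rceil+2$ folds of size $n_1=\lfloor n/L\rfloor$. The remaining $(1-o(1))n$ comparisons form the last fold.

1. *Denoise.* From the first fold, form $W=(N^2/n_1)\sum_t(Y_t-\frac12)e_{I_t}e_{J_t}^\top$. Let $\hat M$ be its best approximation of rank at most $(L+1)^d$.
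2. *Search.* Draw $k=\lceil\log\log n\rceil$ anchor items $l_1,\dots,l_k$ uniformly with replacement. Enumerate all $G\in\mathcal G$ and all $v_1,\dots,v_k$ in a $\delta$-net of the unit ball. For each choice, place item $j$ at the net point $y_j$ minimizing $\max_r|G(y_j-v_r)-\hat M_{jl_r}|$. Keep the pair $(y,G)$ minimizing $\|M(y,G)-\hat M\|_2$.
3. *Refit.* Using the second fold, let $\tilde y_i$ minimize $\sum_{t:I_t=i}\{Y_t-\frac12-G(v-y_{J_t})\}^2$ over $v$ in a $\delta$-net of the ball of radius 2. Replace $y$ by $\tilde y$, and $G$ by its degree-$L$ approximant on the ball of radius 4 (Lemma C.1).
4. *Refine.* Apply (2) once on each remaining fold, ending with the large one.
5. *Report* $\hat\mu_i=4\nabla G(0)\cdot(y_i-\bar y)$.

If some step is undefined, the output is zero.

**Theorem 3 (Global consistency).** *Algorithm 1 uses a number of arithmetic operations polynomial in $n$ for fixed $d$. Under Assumption 1, the scores $\tilde\mu_i=4\nabla G(0)\cdot(y_i-\bar y)$ computed after Step 2 satisfy $\|\tilde\mu-\mu\|_2\to0$ in probability.*

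### 5.2 Uncertainty quantification

**Assumption 2.** The support of $\nu$ is a convex body $\mathcal X$, on which $\nu$ has a density bounded above and away from zero. Also $N\ge(\log n)^{C_0}$.

Define
$$H_i=\frac1N\sum_{j\ne i}\frac{\nabla F(x_i-x_j)\nabla F(x_i-x_j)^\top}{P_{ij}(1-P_{ij})},\qquad V_i=\frac N{2n}\,\bar a^\top H_i^{-1}\bar a,$$
$$\zeta_{it}=\frac N2\big(\mathbf 1_{\{I_t=i\}}-\mathbf 1_{\{J_t=i\}}\big)\,\bar a^\top H_i^{-1}\nabla F(x_{I_t}-x_{J_t})\,\frac{Y_t-P_{I_tJ_t}}{P_{I_tJ_t}(1-P_{I_tJ_t})}.$$
Let $\hat V_i$ be $V_i$ evaluated at the final $(y,G)$, with $4\nabla G(0)$ in place of $\bar a$.

**Theorem 4 (Oracle-efficient inference).** *Under Assumptions 1 and 2, with probability tending to one,*
$$\max_i\Big|\hat\mu_i-\mu_i-\frac1m\sum_t\zeta_{it}\Big|\le(\log n)^{\kappa}\Big(\frac Nn+\frac1{\sqrt n}\Big).\tag{3}$$
*Here the sum runs over the $m$ comparisons of the last fold, and $\kappa$ depends only on $d$. Consequently,*
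$$\|\hat\mu-\mu\|_2=O_P\big(\sqrt{N/n}\big),\qquad \|\hat\mu-\mu\|_\infty=O_P\big(\sqrt{N\log N/n}\big).$$
*If $\bar a\ne0$, then for fixed $i\ne j$,*
$$\frac{\hat\mu_i-\mu_i}{\hat V_i^{1/2}}\xrightarrow{d}\mathcal N(0,1),\qquad \frac{(\hat\mu_i-\hat\mu_j)-(\mu_i-\mu_j)}{(\hat V_i+\hat V_j)^{1/2}}\xrightarrow{d}\mathcal N(0,1).$$

Suppose that $Q$ and all items other than $i$ were known. The Fisher information for $x_i$ would be $(2n/N)H_i$, so $V_i$ is the Cramér–Rao bound for $\bar a\cdot x_i$ in that $d$-parameter problem. Learning the other items and the judge distribution thus has no first-order cost. Even if every loading $a_t$ were observed, the information would be at most $nB^2/(2N)$ times the identity. Judge labels could improve the constant, but not the rate.

## 6 Conclusion and discussion

Under low-rank heterogeneity, variety among items can replace repetition within judges. Pooled votes identify the consensus, and a nearly linear number of them estimates it efficiently.

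The guarantees are asymptotic, and their constants depend on $(Q,\nu)$. They are not uniform as $Q$ approaches a violation of Condition 1. They concern large item pools with uniformly sampled pairs, and they say little about a leaderboard with a dozen entries. The anchor search establishes polynomial-time solvability but is not designed for practical speed, and we report no experiments. Efficient inference for item distributions with disconnected support remains open.

# Appendix

**Organization.** Appendix A credits the borrowed techniques. Appendix B proves Theorem 1 and Proposition 2. Appendix C proves the stability estimates and Theorem 3. Appendix D proves Theorem 4.

**Notation.** Constants $c,C>0$ depend only on $(d,B,\nu,Q)$. Exponents $\kappa$ depend only on $d$ and may increase from line to line, and $L^\kappa$ absorbs constant factors. The constant $C_0$ is chosen last. Thus $\sqrt{N/n}$, and under Assumption 2 also $1/N$, are smaller than each of the finitely many powers of $1/L$ that the proofs require. For matrices, $\langle W,W'\rangle=N^{-2}\sum_{ij}W_{ij}W'_{ij}$, and $\odot$ is the entrywise product. "W.h.p." means with probability tending to one.

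## A Relation to Alternative Formulations

**Relation to classical rigidity.** Lemma B.2 uses two known ideas. Finite-dimensional translation-invariant function spaces consist of exponential polynomials [15]. A 3-tensor that is symmetric in its first two arguments and skew in its last two is zero, as six alternating swaps show. The second fact, which we call the *braid lemma*, underlies the rigidity of Euclidean isometries [16]. Lemma C.2 follows the compactness proof of Korn's inequality, with the added feature that an arbitrary function of $x-x'$ is projected out.

**Relation to low-rank estimation.** Step 1 uses the approximate low rank of smooth kernels, as in [6, 17]. A spectral start followed by a rowwise refit and local iteration also appears in [8]. The last update is a one-step estimator in the sense of Le Cam.

## B Identification

We repeatedly use that a real analytic function on a connected open set is zero if it vanishes on a set of positive measure.

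### B.1 Properties of the pooled link

**Lemma B.1.** *Let $Q$ be compactly supported and $F=F_Q$.*

*(a) $F$ is odd and real analytic, $\nabla F$ is bounded, and $F$ and $Q^o$ determine each other.*

*(b) Under Condition 1, $F$ has no nonzero period. If $v\in\mathbb C^d$ and $v\cdot\nabla F$ vanishes on a set of positive measure, then $v=0$.*

*(c) Under Condition 1, let $X$ have positive measure and let $D$ be a closed ball. There are $u_1,\dots,u_q\in X$ and $c>0$ such that, whenever $|u_l'-u_l|\le c$ for all $l$,*
$$\max_l|F(x-u_l')-F(\tilde x-u_l')|\ge c|x-\tilde x|,\qquad \max_l|v\cdot\nabla F(x-u_l')|\ge c|v|$$
*for all $x,\tilde x\in D$ and $v\in\mathbb R^d$.*

*Proof.* (a) We have $F(z)=\frac14\int\tanh(a\cdot z/2)\,dQ^o(a)$, and $\tanh$ is holomorphic in a strip around the real axis. All odd Taylor coefficients of $\tanh$ are nonzero, so $F$ determines the odd moments of $Q^o$. The even moments vanish, and a compactly supported signed measure is determined by its moments.

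(b) Let $v$ be a period. Letting $k\to\infty$ in $F(z)=F(z+kv)$ gives
$$F(z)=\text{const}+\tfrac12\int_{a\cdot v=0}\tanh(a\cdot z/2)\,dQ(a).$$
The constant is zero because $F(0)=0$. By (a), $Q^o$ is concentrated on $v^\perp$, so $v=0$. If $v\cdot\nabla F$ vanishes on a set of positive measure, it vanishes everywhere. The real and imaginary parts of $v$ are then periods.

(c) Consider the compact set of triples $(x,\tilde x,v)$ with $x,\tilde x\in D$, $|v|=1$ and $x-\tilde x=|x-\tilde x|v$. For each triple, the analytic function
$$u\mapsto\int_0^1v\cdot\nabla F(\tilde x+t(x-\tilde x)-u)\,dt$$
is not identically zero, by (b). It is therefore nonzero at some $u\in X$. By compactness, finitely many points $u_l$ serve all triples with a uniform lower bound. By uniform continuity, nearby points do as well. ∎

**Lemma B.2 (Infinitesimal symmetries).** *Under Condition 1, there is an inner product $(\cdot,\cdot)$ on $\mathbb R^d$ with the following property. Let $\Omega$ be connected and open, and let $\xi:\Omega\to\mathbb R^d$ be smooth with*
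$$\nabla F(x-x')\cdot\{\xi(x)-\xi(x')\}=0\qquad(x,x'\in\Omega).\tag{B.1}$$
*Then $\xi(x)=Ax+b$, where $A$ is skew for $(\cdot,\cdot)$.*

*Proof.* **Step 1: affine solutions.** Let $\Gamma$ be the group of invertible matrices $R$ with $F\circ R=F$. Since $R^\top\nabla F(Rz)=\nabla F(z)$, each $R^\top$ preserves the set $\nabla F(\mathbb R^d)$. This set is bounded and spans $\mathbb R^d$. Hence $\Gamma$ is compact and preserves some inner product. If $Ax+b$ solves (B.1), then $\nabla F(z)\cdot Az=0$ near the origin, and so everywhere. Thus $e^{tA}\in\Gamma$ for all $t$, and $A$ is skew.

**Step 2: all solutions are polynomials.** Let $\mathfrak g$ be the space of smooth $\mathbb C^d$-valued solutions. Differentiating (B.1) along $(x+tw,x'+tw)$ shows that $\mathfrak g$ is closed under directional derivatives.

By Lemma B.1(b), we can choose $u_1,\dots,u_d\in\Omega$ such that the vectors $\nabla F(x-u_l)$ are independent at one point $x$. By analyticity they are independent on a dense set of $x$. A solution that vanishes at all $u_l$ is therefore zero, so $\dim\mathfrak g\le d^2$.

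The partial derivatives commute on $\mathfrak g$. If one of them had a nonzero eigenvalue, there would be a joint eigenvector $e^{\lambda\cdot x}v$ with $\lambda\ne0$ and $v\ne0$. Then (B.1) would give $(e^{\lambda\cdot z}-1)\,v\cdot\nabla F(z)=0$ near the origin, contradicting Lemma B.1(b). Hence all partial derivatives are nilpotent, and every solution is a polynomial.

**Step 3: the degree is at most one.** Otherwise, differentiation produces a real solution $\xi$ of degree exactly two. Each $\partial_w\xi$ is then an affine solution. By Step 1, the tensor $(D^2\xi[w,u],v)$ is skew in $u,v$, and it is symmetric in $w,u$. The braid lemma gives $D^2\xi=0$, a contradiction. ∎

### B.2 Proof of Theorem 1

Write $G=F_{Q'}$. Let $Z$ be the closure of $\{(x_i,y_i)\}$, with projections $X$ and $Y$. Then $X$ has positive measure, and
$$F(x-x')=G(y-y')\qquad\text{for all }(x,y),(x',y')\in Z.$$

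**Part (i), Step 1: the correspondence is Lipschitz.** Let $E$ be the span of the support of $(Q')^o$, with orthogonal projection $\Pi_E$. Then $G=G\circ\Pi_E$. Take points $u_l\in X$ from Lemma B.1(c), and partners $v_l$ with $(u_l,v_l)\in Z$. For $(x,y),(\tilde x,\tilde y)\in Z$,
$$c|x-\tilde x|\le\max_l|G(y-v_l)-G(\tilde y-v_l)|\le C|\Pi_E(y-\tilde y)|.$$
So $X$ is a Lipschitz image of $\Pi_EY$. Since $X$ has positive measure and $d'\le d$, we get $\dim E=d'=d$. Thus $Q'$ satisfies Condition 1, $Y$ has positive measure, and $Z$ is the graph of a Lipschitz map $\phi:Y\to X$.

**Step 2: it is locally analytic.** Choose $y_0\in Y$ all of whose neighborhoods meet $Y$ in positive measure. By Lemma B.1(b), there are $(u_l,v_l)\in Z$, $l=1,\dots,d$, such that $\Phi(x)=(F(x-u_l))_l$ is an analytic diffeomorphism near $\phi(y_0)$. For $y\in Y$ near $y_0$,
$$\phi(y)=\Phi^{-1}\big((G(y-v_l))_l\big).$$
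The right side extends $\phi$ analytically to a ball $\Omega$ around $y_0$. The identity
$$G(y-y')=F(\phi(y)-\phi(y'))\tag{B.2}$$
holds on $(Y\cap\Omega)^2$, and hence on $\Omega^2$. If $D\phi(y)v=0$, then (B.2) gives $v\cdot\nabla G(y-y')=0$ for all $y'\in\Omega$, so $v=0$. After shrinking $\Omega$, the map $\phi$ is a diffeomorphism onto its image.

**Step 3: it is affine.** Differentiating (B.2) along $(y+tw,y'+tw)$ shows that $(\partial_w\phi)\circ\phi^{-1}$ solves (B.1). By Lemma B.2, $\partial_w\phi=A_w\phi+b_w$ with $A_w$ skew. Therefore
$$(\partial_w\partial_u\phi,\partial_v\phi)=(A_w\partial_u\phi,\partial_v\phi).$$
The left side is symmetric in $w,u$, and the right side is skew in $u,v$. Both vanish by the braid lemma. Since $D\phi$ is invertible, $\phi$ agrees on $\Omega$ with an invertible affine map $Ty=Ay+b$. Now (B.2) and analyticity give $G=F\circ A$ everywhere.

**Step 4: conclusion.** For any $(x,y)\in Z$ and $y'\in Y\cap\Omega$,
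$$F(x-Ty')=G(y-y')=F(Ty-Ty').$$
Thus $x-Ty$ is a period of $F$, and $x=Ty$. The claim about odd parts follows from Lemma B.1(a). Finally, let $\tilde Q$ be the law of $A^\top a$, and suppose it is singular with respect to its reflection. Then $Q'\ge((Q')^o)_+=\tilde Q$. Both are probability measures, so they are equal.

**Part (ii).** In each model, project the items and the loadings orthogonally onto the span of the support of the odd part. This preserves the win probabilities, the consensus differences and Condition 2, and it enforces Condition 1. If one span is trivial, all win probabilities equal $1/2$. The other link then vanishes on a set of positive measure, so both consensus vectors are zero. Otherwise, apply part (i) with the model of larger dimension in the role of $(x,Q)$. The identity $\nabla G(0)=A^\top\nabla F(0)$ gives the claim. ∎

### B.3 Proof of Proposition 2

Let $D$ be the ball. The constant function and the functions $a\mapsto\sigma(a\cdot(x_i-x_j))$ are analytic and bounded on $\mathbb R^d$. The unbounded analytic function $a\mapsto a\cdot(x_1-x_2)$ is therefore not in their span on $D$. Let $f\ne0$ be its component orthogonal to that span in $L^2(D)$. Since $f$ is bounded, $Q+t\,f\mathbf 1_D\,da$ is a probability measure for small $t>0$. It leaves $P$ unchanged and increases $\mu_1-\mu_2$ by $t\int_Df^2$. ∎

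## C Estimation

### C.1 Polynomials and the design

Under Assumption 2, let $\mathcal D$ be the $L^{-2}$-neighborhood of $\mathcal X-\mathcal X$, and put $\|h\|_{\mathcal X}^2=\iint_{\mathcal X^2}h(x-x')^2\,dx\,dx'$.

**Lemma C.1.** *(a) Fix $R$. If $Q'$ is supported in the ball of radius $R$, then $F_{Q'}$ is within $Ce^{-cL}$, in the $C^2$ norm on that ball, of an odd polynomial of degree at most $L$. This polynomial depends only on the moments of $Q'$ up to order $L$.*

*(b) Under Assumption 2, polynomials $h$ of degree at most $L$ satisfy $\|h\|_{C^2(\mathcal D)}\le L^\kappa\|h\|_{\mathcal X}$.*

*Proof.* (a) The Chebyshev series of $\sigma-\frac12$ on $[-R^2,R^2]$ converges geometrically, together with its derivatives. Truncate it and integrate against $Q'$.

(b) Markov's inequality on a convex body states that $\|\nabla p\|_\infty\le CL^2\|p\|_\infty$ for polynomials of degree at most $L$ [18]. Applied to $h(x-x')$ on $\mathcal X^2$, it shows that $|h|$ exceeds half its maximum on a set of volume at least $cL^{-4d}$. Hence $\sup_{\mathcal X-\mathcal X}|h|\le CL^{2d}\|h\|_{\mathcal X}$. Iterating the inequality on $\mathcal X-\mathcal X$ bounds derivatives of order $k$ by $(CL^2)^k$ times this supremum. Taylor expansion extends the bounds to $\mathcal D$. ∎

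View the items as the first $N$ terms of an infinite sample, so that their empirical law converges weakly to $\nu$ almost surely. By Lemma B.1(c), for every fixed ball $D$ and all large $N$,
$$\|F(x-x_\cdot)-F(\tilde x-x_\cdot)\|_2\ge c|x-\tilde x|,\qquad \frac1N\sum_j\nabla F(x-x_j)\nabla F(x-x_j)^\top\succeq cI\tag{C.1}$$
for $x,\tilde x\in D$.

Under Assumption 2, call the design *regular* if $\mathcal X$ has a partition $U_1,\dots,U_N$ with $\operatorname{vol}(U_i)\asymp1/N$ and with $U_i$ contained in the ball of radius $\tau=2N^{-1/(2d)}$ around $x_i$. This holds w.h.p. Indeed, the Voronoi cells in $\mathcal X$ of a maximal $(\tau/2)$-separated set have volume of order $N^{-1/2}$, by convexity. By Chernoff's bound each contains order $N^{1/2}$ items, and we divide it equally among them. Whenever Assumption 2 is used, we condition on a regular design.

### C.2 A Korn inequality with an unknown link

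**Lemma C.2.** *Under Assumptions 1 and 2, suppose that $|y_i-x_i|\le\eta$ and $|g_{ij}-\nabla F(x_i-x_j)|\le\eta$ for all $i,j$. Suppose also that $\eta+\tau\le L^{-\kappa}$ for a sufficiently large $\kappa$. Then $\mathcal J$, defined by (1), satisfies*
$$\|\psi\|_2+\|h\|_{\mathcal X}\le C\|\mathcal J(\psi,h)\|_2\qquad\text{for all }(\psi,h)\in\mathcal T.$$
*The constant $C$ does not depend on $L$.*

*Proof.* For $\psi\in L^2(\mathcal X;\mathbb R^d)$, define
$$\mathcal K\psi(x,x')=\nabla F(x-x')\cdot\{\psi(x)-\psi(x')\}.$$
Let $\Pi$ be the orthogonal projection in $L^2(\mathcal X^2)$ onto functions of $x-x'$, and let $\mathrm{Aff}$ denote the affine maps. We first prove
$$\operatorname{dist}_{L^2}(\psi,\mathrm{Aff})\le C\|(I-\Pi)\mathcal K\psi\|_{L^2}.\tag{C.2}$$

**Step 1: the kernel.** Suppose that $\mathcal K\psi$ is a function of $x-x'$. Convolve $\psi$ with a smooth bump of radius $t$ to obtain $\psi_t$, defined on the convex set of points at distance more than $t$ from the complement of $\mathcal X$. On that set, $\mathcal K\psi_t$ is again a function of $x-x'$. Hence each $\partial_w\psi_t$ solves (B.1). By Lemma B.2 and the braid lemma, $D^2\psi_t=0$. Letting $t\to0$ shows that $\psi$ is affine.

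**Step 2: compactness.** Put $v(z)=\operatorname{vol}\{\mathcal X\cap(\mathcal X+z)\}$. Then
$$\Pi\mathcal K\psi(z)=\frac{\nabla F(z)}{v(z)}\cdot\Big(\int_{\mathcal X\cap(\mathcal X+z)}\psi-\int_{\mathcal X\cap(\mathcal X-z)}\psi\Big).$$
As an operator into $L^2(v(z)\,dz)$, this has squared Hilbert–Schmidt norm at most $C\int_{\mathcal X-\mathcal X} v\cdot v^{-2}\cdot v\,dz<\infty$. The cross term in $\|\mathcal K\psi\|^2$ is a quadratic form with a bounded kernel. Therefore
$$\|(I-\Pi)\mathcal K\psi\|^2=2\int_{\mathcal X}\psi^\top\Sigma\psi-\langle\psi,\mathcal C\psi\rangle_{L^2},$$
where $\mathcal C$ is compact and $\Sigma(x)=\int_{\mathcal X}\nabla F(x-u)\nabla F(x-u)^\top du$. By Lemma B.1(c), $\Sigma(x)\succeq cI$.

If (C.2) failed, there would be unit vectors $\psi_k\perp\mathrm{Aff}$ with $(I-\Pi)\mathcal K\psi_k\to0$. Pass to a weak limit $\psi$. Compactness gives $\langle\psi,\mathcal C\psi\rangle\ge2c$, so $\psi\ne0$. But $\psi\perp\mathrm{Aff}$ and $(I-\Pi)\mathcal K\psi=0$, contradicting Step 1.

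**Step 3: discretization.** Given $(\psi,h)\in\mathcal T$, set $\tilde\psi=\psi_i$ on $U_i$. By Lemma C.1(b), on $U_i\times U_j$,
$$|\mathcal K\tilde\psi(x,x')+h(x-x')-\mathcal J(\psi,h)_{ij}|\le C(\eta+\tau)\big(|\psi_i|+|\psi_j|+L^\kappa\|h\|_{\mathcal X}\big).$$
The constraint in $\mathcal T$ gives $\|\psi-\ell(y)\|_2\ge\|\psi\|_2$ for every affine $\ell$. The best affine approximation to $\tilde\psi$ has coefficients of size $O(\|\psi\|_2)$. Hence
$$\operatorname{dist}(\tilde\psi,\mathrm{Aff})\ge\{c-C(\eta+\tau)\}\|\psi\|_2.$$
By (C.2), this distance is at most $C\|\mathcal K\tilde\psi+h\|$. Also $\|h\|_{\mathcal X}\le\|\mathcal K\tilde\psi+h\|+C\|\psi\|_2$. Combining these bounds and absorbing the terms that contain $\eta+\tau$ proves the lemma. ∎

### C.3 Global stability

Let $\Theta$ consist of the pairs $(y,F_{Q'})$ with all $|y_i|\le1$ and with $Q'$ supported in the ball of radius $B$. For an invertible affine map $Ty=Ay+b$, write $G^T=G\circ A^{-1}$. The change $(y,G)\mapsto(Ty,G^T)$ preserves $M(y,G)$ and the consensus scores.

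Let $\mathcal A$ be the set of invertible affine maps such that $T^{-1}(\operatorname{supp}\nu)$ lies in the unit ball and $\sup_z|A^\top\nabla F(z)|\le B/4$. The first requirement bounds $A^{-1}$ and the second bounds $A$. It follows that $\mathcal A$ is compact.

**Lemma C.3.** *Under Assumption 1, consider a sequence $(y,G)\in\Theta$ with $\|M(y,G)-M\|_2\to0$. There are maps $T\in\mathcal A$ such that $\|Ty-x\|_2\to0$ and $G^T\to F$ in $C^2$ on every ball.*

*Proof.* It suffices to find a further subsequence with this property inside any given subsequence. Pass to one along which the empirical law of the pairs $(x_i,y_i)$ converges weakly to some $\lambda$, and the mixing laws converge weakly. Then $G$ converges to some $G_\infty=F_{Q'}$, locally uniformly with all derivatives. In the limit, $F(x-x')=G_\infty(y-y')$ for all pairs of points in $\operatorname{supp}\lambda$.

The first projection of $\operatorname{supp}\lambda$ is $\operatorname{supp}\nu$. By Theorem 1(i), $x=Ty$ on $\operatorname{supp}\lambda$ and $G_\infty^T=F$ for an invertible affine $T$. This map lies in $\mathcal A$, and $\|Ty-x\|_2^2\to\int|Ty-x|^2d\lambda=0$. ∎

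**Proposition C.4.** *Let $\nu$ and $Q$ be as in Assumptions 1 and 2. Let $L\to\infty$ be any sequence with $L\le N^{c_0}$, where $c_0=c_0(d)$ is small. Suppose that $(y,G)\in\Theta$ and $\|M(y,G)-M\|_2\le\varepsilon\to0$. For large $N$ there is an affine map $T$, within $o(1)$ of $\mathcal A$, such that*
$$\|Ty-x\|_2\le C(\varepsilon+e^{-cL}),\qquad \|G^T-F\|_{C^1(\mathcal X-\mathcal X)}\le L^\kappa(\varepsilon+e^{-cL}).$$
*Moreover, $G^T\to F$ in $C^2$ on every ball.*

*Proof.* Change coordinates by the map from Lemma C.3. The $y_i$ then lie in a fixed ball. Let $\eta\to0$ bound $\|y-x\|_2$ and the $C^2$ distance from $G$ to $F$ on a sufficiently large ball.

The row errors $\rho_i=\|G(y_i-y_\cdot)-F(x_i-x_\cdot)\|_2$ satisfy $\|\rho\|_2\le\varepsilon$. By (C.1), $\rho_i\ge c|y_i-x_i|-C\eta$. Whenever $|y_i-x_i|>2C\eta/c$, we therefore have $|y_i-x_i|\le2\rho_i/c$. Reset all such $y_i$ to $x_i$, and call the result $y'$. Then
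$$\|y'-y\|_2\le C\varepsilon,\qquad \|M(y',G)-M\|_2\le C\varepsilon,\qquad \|y'-x\|_\infty\le C\eta.$$

The empirical Gram matrix of $(1,x_i^\top)$ is bounded below. Hence there is an affine map $T=\mathrm{id}+O(\eta)$ for which $\psi=Ty'-x$ satisfies $\sum_i\psi_i(1,x_i^\top)=0$. Put $h=G^T-F$. Both $\|\psi\|_\infty$ and the local $C^1$ norm of $h$ are $O(\eta)$, so
$$M(y',G)_{ij}-M_{ij}=\nabla F(x_i-x_j)\cdot(\psi_i-\psi_j)+h(x_i-x_j)+O(\eta)(|\psi_i|+|\psi_j|).$$
Replace $h$ by its polynomial approximant $h_L$, and apply Lemma C.2 at the true embeddings and gradients. This gives
$$\|\psi\|_2+\|h_L\|_{\mathcal X}\le C(\varepsilon+e^{-cL}+\eta\|\psi\|_2).$$
Absorb the last term, and use Lemma C.1 and $\|y'-y\|_2\le C\varepsilon$. ∎

Taking $\varepsilon=0$ and $L=\lfloor N^{c_0}\rfloor$ gives the bound $\exp(-N^c)$ stated after Proposition 2, for competing models in $\Theta$. From now on $L=\lceil(\log n)^2\rceil$, and we put $\varepsilon_n=\sqrt{N/n}+\delta$.

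### C.4 Proof of Theorem 3

**Running time.** Step 2 enumerates $\exp\{(\log\log n)^{O(1)}\}=n^{o(1)}$ candidates and spends polynomial time on each. The other steps use a singular value decomposition, searches over nets and linear least squares.

**Denoising.** We have $\mathbb EW=M$. The centered summands of $W$ have operator norm at most $b=N^2/n_1$ and total variance at most $v=N^3/n_1$. The matrix Bernstein inequality [19] bounds their sum by $C(\sqrt{v\log n}+b\log n)$ with probability at least $1-1/n$. Thus $\|W-M\|_{\rm op}\le L^\kappa N\sqrt{N/n}$.

By Lemma C.1(a), $M$ is entrywise within $Ce^{-cL}$ of a matrix $M_L$ of rank at most $(L+1)^d$. The matrix $\hat M-M_L$ has rank at most $2(L+1)^d$ and operator norm at most $2\|W-M_L\|_{\rm op}$. Therefore
$$\|\hat M-M\|_2\le L^\kappa\sqrt{N/n}.$$

**A good candidate.** Let $L_0=\lceil C\log(1/\delta)\rceil$. By Carathéodory's theorem, a law with at most $(L_0+1)^d+1\le s$ atoms in the ball of radius $B$ matches the moments of $Q$ up to order $L_0$. Lemma C.1(a) and rounding then give a $G\in\mathcal G$ within $C\delta$ of $F$ on the ball of radius 2. Consider this $G$ together with net points $v_r$ within $\delta$ of $x_{l_r}$.

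Put $e_j=\max_r|\hat M_{jl_r}-M_{jl_r}|$. Over the random anchors, $\mathbb E\|e\|_2^2\le k\|\hat M-M\|_2^2$, so $\|e\|_2\le L^\kappa\sqrt{N/n}$ w.h.p. Comparing $y_j$ with the net point nearest to $x_j$ gives
$$\max_r|F(y_j-x_{l_r})-F(x_j-x_{l_r})|\le2e_j+C\delta.$$
Since $k\to\infty$, w.h.p. the anchors include a point near each $u_l$ of Lemma B.1(c), applied with $X=\operatorname{supp}\nu$. Hence $|y_j-x_j|\le C(e_j+\delta)$.

This candidate fits $\hat M$ to within $L^\kappa\varepsilon_n$. The selected pair fits at least as well, so it satisfies
$$\|M(y,G)-M\|_2\le L^\kappa\varepsilon_n\to0.\tag{C.3}$$
Lemma C.3 and the affine invariance of $\tilde\mu$ complete the proof. ∎

## D Statistical Inference

Throughout this appendix, Assumptions 1 and 2 hold. We measure error modulo invertible affine maps by
$$\Delta(y,G)=\inf_T\Big\{\|Ty-x\|_\infty+\sup_{\mathcal X-\mathcal X}|G^T-F|\Big\}.$$

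### D.1 Uniform accuracy after refitting

**Lemma D.1.** *After Step 3, $\Delta(y,G)\le L^\kappa\varepsilon_n$ w.h.p.*

*Proof.* We use the standard oracle inequality for least squares over a finite class $\mathcal H$ of $[0,1]$-valued functions. Given $m'$ i.i.d. binary observations with regression function $f$, with probability at least $1-n^{-2}$,
$$\|\hat f-f\|^2\le3\min_{f'\in\mathcal H}\|f'-f\|^2+C\log(n|\mathcal H|)/m'.$$
It follows from Bernstein's inequality, because the excess loss of $f'$ has mean $\|f'-f\|^2$ and variance at most four times that.

Let $(y,G)$ be the output of Step 2, and take $T$ from (C.3) and Proposition C.4. Then $T^{-1}\mathcal X$ lies in the ball of radius 2. The net point $v$ nearest to $T^{-1}x_i$ satisfies
$$\|G(v-y_\cdot)-F(x_i-x_\cdot)\|_2\le L^\kappa\varepsilon_n.$$
W.h.p. every item appears as $I_t$ at least $n_1/(2N)$ times in the second fold. The oracle inequality and a union bound give the same estimate for every $\tilde y_i$. Using Proposition C.4 again,
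$$\|G^T(T\tilde y_i-x_\cdot)-G^T(x_i-x_\cdot)\|_2\le L^\kappa\varepsilon_n.$$
Since $G^T\to F$ in $C^1$ on balls, the first inequality in (C.1) also holds for $G^T$, with a smaller constant. Hence $\max_i|T\tilde y_i-x_i|\le L^\kappa\varepsilon_n$. Replacing $G$ by its approximant adds only $Ce^{-cL}$. ∎

### D.2 One Gauss–Newton step

Condition on a current estimate with $\Delta(y,G)<\Delta$, where $1/n\le\Delta\le L^{-\kappa}$ for a large $\kappa$. The update (2) commutes with affine changes of coordinates. We may therefore assume that
$$\|y-x\|_\infty+\sup_{\mathcal X-\mathcal X}|G-F|\le\Delta.$$
Lemma C.1 gives $\|G-F\|_{C^2(\mathcal D)}\le L^\kappa\Delta$. Thus Lemma C.2 applies and $4\le\omega_{ij}\le C$. By (C.1),
$$\hat H_i:=N^{-1}\sum_{j\ne i}\omega_{ij}g_{ij}g_{ij}^\top\succeq cI.$$

Choose an affine map $T=\mathrm{id}+O(\Delta)$ such that $\psi^*=Tx-y$ satisfies the constraint in $\mathcal T$. Let $h^*$ be the polynomial approximant of $F^T$, minus $G$. Then $u^*=(\psi^*,h^*)\in\mathcal T$, with $\|\psi^*\|_\infty\le C\Delta$ and $\|h^*\|_{C^2(\mathcal D)}\le L^\kappa\Delta$. Taylor expansion of $P_{ij}-\frac12=F^T(y_i-y_j+\psi_i^*-\psi_j^*)$ yields
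$$\|P-p-\mathcal Ju^*\|_\infty\le L^\kappa\Delta^2.\tag{D.1}$$

**Lemma D.2.** *Suppose that the fold has $m\ge n_1$ comparisons, and put*
$$S_{it}=\frac N2\big(\mathbf 1_{\{I_t=i\}}-\mathbf 1_{\{J_t=i\}}\big)\hat H_i^{-1}\omega_{I_tJ_t}\,g_{I_tJ_t}(Y_t-p_{I_tJ_t}).$$
*With probability at least $1-1/n$,*
$$\max_i\Big|\hat\psi_i-\psi_i^*-\frac1m\sum_t(S_{it}-\mathbb ES_{it})\Big|+\|\hat h-h^*\|_{C^2(\mathcal D)}\le L^\kappa(\Delta^2+n^{-1/2}).\tag{D.2}$$
*On the same event, $\|\hat\psi-\psi^*\|_\infty$ and $\Delta(y+\hat\psi,G+\hat h)$ are at most $L^\kappa(\Delta^2+\sqrt{N/n})$.*

*Proof.* **Step 1: representers.** By Lemma C.2, $\mathcal J$ is injective on $\mathcal T$. Each linear functional $\ell$ on $\mathcal T$ therefore has a unique representer $w_\ell=\omega\odot\mathcal Ju_\ell$, with $u_\ell\in\mathcal T$, such that $\ell(u)=\langle w_\ell,\mathcal Ju\rangle$ for all $u\in\mathcal T$. The normal equations for $\hat u=(\hat\psi,\hat h)$ give $\ell(\hat u)=\langle w_\ell,\hat R\rangle$. Since $\mathbb E\hat R=P-p$, (D.1) gives
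$$\ell(\hat u-u^*)=\langle w_\ell,\hat R-\mathbb E\hat R\rangle+O(\|w_\ell\|_1L^\kappa\Delta^2).\tag{D.3}$$
For a fixed matrix $w$, the quantity $\langle w,\hat R\rangle$ is the average of the i.i.d. variables $w_{I_tJ_t}(Y_t-p_{I_tJ_t})$. By Bernstein's inequality, with probability at least $1-n^{-3}$,
$$|\langle w,\hat R-\mathbb E\hat R\rangle|\le L^\kappa\big(\|w\|_2/\sqrt n+\|w\|_\infty/n\big).\tag{D.4}$$

**Step 2: global functionals.** Call $\ell$ *global* if $|\ell(\psi,h)|\le L^\kappa(\|\psi\|_2+\|h\|_{\mathcal X})$. For such $\ell$, Lemma C.2 gives
$$\|\mathcal Ju_\ell\|_2^2\le\ell(u_\ell)\le L^\kappa\|\mathcal Ju_\ell\|_2.$$
Hence $\|w_\ell\|_2\le L^\kappa$. By Lemma C.2 again, both components of $u_\ell$ have norm at most $L^\kappa$. The bound $\|\psi\|_\infty\le\sqrt N\|\psi\|_2$ and Lemma C.1(b) then give $\|w_\ell\|_\infty\le\sqrt NL^\kappa$. By (D.3) and (D.4),
$$|\ell(\hat u-u^*)|\le L^\kappa(\Delta^2+n^{-1/2}).$$
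The coefficients of $h$ in an orthonormal basis for $\|\cdot\|_{\mathcal X}$ are global, and there are at most $(L+1)^d$ of them. With Lemma C.1(b), this proves the bound on $\hat h-h^*$.

**Step 3: item coordinates.** Let $\ell(u)=e\cdot\psi_i$ for a coordinate vector $e$. Let $\psi^0$ equal $(N/2)\hat H_i^{-1}e$ at item $i$ and zero elsewhere, and put $w^0=\omega\odot\mathcal J(\psi^0,0)$. This matrix is supported on row and column $i$, and
$$\|w^0\|_\infty\le CN,\qquad \|w^0\|_1\le C,\qquad \|w^0\|_2\le C\sqrt N.$$
Because $G$ and $h$ are odd, $\omega$ is symmetric and $\mathcal Ju$ is antisymmetric. Hence
$$\langle w^0,\mathcal Ju\rangle=\frac1N\sum_{j\ne i}\omega_{ij}\,(e^\top\hat H_i^{-1}g_{ij})\,(\mathcal Ju)_{ij}=e\cdot\psi_i+O(\|\psi\|_2+L^\kappa\|h\|_{\mathcal X}).$$

Subtract from $\psi^0$ its least-squares fit by an affine function of $y$. The fit is uniformly $O(1)$. The result defines a matrix $w^{00}\in\omega\odot\mathcal J(\mathcal T)$ with $\|w^{00}-w^0\|_\infty\le C$. The functional $\ell-\langle w^{00},\mathcal J\,\cdot\rangle$ is global, and its representer is $w_\ell-w^{00}$. By Step 2,
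$$\|w_\ell-w^0\|_2\le L^\kappa,\qquad \|w_\ell-w^0\|_\infty\le\sqrt NL^\kappa,\qquad \|w_\ell\|_1\le L^\kappa.$$
We also have $\langle w^0,\hat R\rangle=m^{-1}\sum_te\cdot S_{it}$. Applying (D.3), then (D.4) to $w_\ell-w^0$, and a union bound proves (D.2).

**Step 4: the new error.** Applying (D.4) to $w^0$ bounds the centered average of $S_{it}$ by $L^\kappa\sqrt{N/n}$. This gives the bound on $\hat\psi-\psi^*$. Now
$$y+\hat\psi-Tx=\hat\psi-\psi^*,\qquad G+\hat h-F^T=\hat h-h^*+O(e^{-cL}).$$
The linear part of $T$ maps $\mathcal X-\mathcal X$ into $\mathcal D$. Using $T^{-1}$ in the definition of the error proves the last claim. ∎

### D.3 Proof of Theorem 4

By Lemma D.1 and the choice of $C_0$, refinement starts with an error smaller than any required power of $1/L$. Lemma D.2 then gives error bounds satisfying
$$\Delta_{t+1}\le\Delta_t/e+L^\kappa\sqrt{N/n},$$
so its hypothesis persists. After $\lceil\log n\rceil$ steps, the error is at most $L^\kappa\sqrt{N/n}$ w.h.p.

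Consider the last step in the coordinates of Section D.2. Write $\hat G=G+\hat h$ and $r_n=N/n+n^{-1/2}$. Both $\hat\psi$ and $\psi^*$ have mean zero over the items, so
$$\hat\mu_i-\mu_i=4\nabla\hat G(0)\cdot(\hat\psi_i-\psi_i^*)+4\{\nabla\hat G(0)-\nabla F^T(0)\}\cdot(Tx_i-T\bar x).$$
The second term is $O(L^\kappa r_n)$ by (D.2). In the first term, both $4\nabla\hat G(0)-\bar a$ and $\hat\psi_i-\psi_i^*$ are $O(L^\kappa\sqrt{N/n})$. Thus, uniformly in $i$,
$$\hat\mu_i-\mu_i=\frac1m\sum_t\bar a\cdot(S_{it}-\mathbb ES_{it})+O(L^\kappa r_n).$$

The difference $\bar a\cdot S_{it}-\zeta_{it}$ is bounded by $NL^\kappa\sqrt{N/n}$ and is nonzero with probability at most $2/N$. By Bernstein's inequality and a union bound, its centered average is $O(L^\kappa N/n)$ uniformly in $i$. Since $\mathbb E\zeta_{it}=0$, this proves (3).

The remainder in (3) is $o(\sqrt{N/n})$, by the lower bounds on $N$ and $n/N$. Given the items, the variables $\zeta_{it}$ are i.i.d. over $t$, with
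$$|\zeta_{it}|\le CN,\qquad \operatorname{Var}\zeta_{it}=\frac N2\,\bar a^\top H_i^{-1}\bar a,\qquad \operatorname{Cov}(\zeta_{it},\zeta_{jt})=O(1)\quad(i\ne j).$$
Markov's inequality gives the bound on $\|\hat\mu-\mu\|_2$. Bernstein's inequality and a union bound over the $N$ items give the bound on $\|\hat\mu-\mu\|_\infty$.

If $\bar a\ne0$, the variance of $\zeta_{it}$ is of order $N$. Lindeberg's condition holds because $N/\sqrt{mN}\to0$, and the correlation between two items tends to zero. Finally, $\hat V_i$ is invariant under affine changes of coordinates. The bound on the final error and Lemma C.1 give $\hat V_i/V_i\to1$ in probability. Since $m/n\to1$, both normal limits follow. ∎
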